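\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{setting}{Setting}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the relative perturbation bounds\\ of Jirak and Wahl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the expansions for eigenvalues, eigenvectors and spectral projectors that Jirak and Wahl obtained under a relative rank condition. The hypotheses and remainder terms are the original ones, multiplicities and infinite dimensions are allowed, and the constants are explicit. Completing a square places the perturbed operator between two block diagonal operators. This yields the expansion and the separation of the eigenvalues at once, without using eigenvectors. The projector expansion then follows from one inequality for a weighted seminorm. The only result from perturbation theory that we use is the max--min principle.
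\end{abstract}

\tableofcontents

\section{Introduction}

Principal component analysis estimates the eigenvalues $\lambda_j$ and eigenvectors $u_j$ of a covariance operator $\Sigma$ by those of the empirical covariance operator $\hat\Sigma$. Limit theorems for these estimators are usually derived by linearising in $E=\hat\Sigma-\Sigma$. The coefficient $\langle u_k,Eu_l\rangle$ fluctuates on the scale $\sqrt{\lambda_k\lambda_l}$, and remainder estimates based on a norm of $E$ lose this information. Jirak and Wahl \cite{JW23} showed that it can be retained by means of the \textit{relative rank}
\begin{equation}\label{EqRelRank}
\rr_j(\Sigma)=\sum_{k\neq j}\frac{\lambda_k}{|\lambda_j-\lambda_k|}+\frac{\lambda_j}{\min_{k\neq j}|\lambda_j-\lambda_k|}.
\end{equation}
If $|\langle u_k,Eu_l\rangle|\leq x\sqrt{\lambda_k\lambda_l}$ for all $k,l$ and $x\rr_j(\Sigma)\leq 1/3$, then the linearisation error is at most a constant times $x\rr_j(\Sigma)$ times the natural scale of the linear term. This statement and its extension to multiple eigenvalues \cite[Theorems 1--4]{JW23} are the main results of their paper.

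Our aim is a simpler proof of all four theorems. The original argument has three stages, carried out once for simple and once for multiple eigenvalues. A relative Weyl inequality from \cite{JW20} locates the perturbed eigenvalues, a contraction argument bounds the perturbed eigenvectors, and these bounds are inserted term by term into decompositions of the remainders. For multiple eigenvalues, the trace norm version of the Hoffman--Wielandt inequality is needed as well.

We prove the eigenvalue expansion first. Let $\mu$ be an eigenvalue of $\Sigma$ with spectral projector $Q$ and reduced resolvent $R$. Completing a square gives
\begin{equation}\label{EqIntro}
\pm(E-QEQ)\leq 3\,QE|R|EQ+\tfrac23|\Sigma-\mu I|.
\end{equation}
The last term vanishes on the range of $Q$ and is too small to move any other eigenvalue close to $\mu$. Hence the perturbed eigenvalues, centred at $\mu$, are enclosed by those of the two matrices $QEQ\pm3QE|R|EQ$, and taking a trace gives the expansion. No separate localisation step, eigenvector bound or Hoffman--Wielandt inequality is involved. For spectral projectors we use a weighted seminorm in which one inequality gives both the size of the perturbed projector off the range of $Q$ and the error of its linearisation. Simple and multiple eigenvalues correspond to two partitions of the index set and are treated together.

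Several ingredients come from earlier work. Absorbing off-diagonal blocks into diagonal ones by the Cauchy--Schwarz inequality, as in \eqref{EqIntro}, is a standard device in spectral theory. That such blocks affect separated eigenvalues only to second order is the content of the quadratic residual bounds of numerical linear algebra, see \cite{S91,M98,LL05}, and \cite{ZL26} for unitarily invariant norms. The normalisation of $E$ by $|R|^{1/2}$ and the three norms in Lemma \ref{LemEV} are taken from Wahl \cite{W19}, see also \cite{RW20,JW20}. The first half of Lemma \ref{LemProj} is a condensed form of the contraction argument in \cite[Section 4.6]{JW23}, whose conclusion also suggests the weights of our seminorm.

The closest later results are the weighted expansions of Wahl \cite{W19}, Jirak and Wahl \cite{JW22}, Stankewitz and Wahl \cite{SW26}, and Bae and Polonik \cite{BP26}, which apply under more general hypotheses. Theorem \ref{Thm1} below follows from \cite[Theorem 2]{W19}, which is proved by estimating an explicit Taylor remainder. The first order bounds in these papers do not directly give the other three theorems. For eigenvectors and projectors, inserting the present hypotheses into \cite[Theorem 1]{W19} or \cite[Theorem 3.4]{BP26} replaces one of the two factors $|\mu_r-\mu_s|$ in each denominator of \eqref{EqThm4} by the smallest gap $g_r$. For multiple eigenvalues, \cite{BP26} bounds the Euclidean norm and the signed sum of the remainders by a multiple of $\||R|^{1/2}EQ\|_2^2$. Theorem \ref{Thm3} concerns the sum of their absolute values, for which Lemma \ref{LemEV} gives a bound of the same form.

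\subsection*{Notation}

We mostly keep the notation of \cite{JW23}. The operators $\Sigma$ and $\hat\Sigma=\Sigma+E$ are self-adjoint, positive and of trace class on a real separable Hilbert space $\mathcal H$. Their eigenvalues are $\lambda_1\geq\lambda_2\geq\dots>0$ and $\hat\lambda_1\geq\hat\lambda_2\geq\dots\geq0$, with orthonormal eigenvectors $(u_j)$ and $(\hat u_j)$ and associated rank-one projectors $P_j$ and $\hat P_j$. The $u_j$ form a basis of $\mathcal H$, and we put $\bar\eta_{kl}=\langle u_k,Eu_l\rangle/\sqrt{\lambda_k\lambda_l}$.

The distinct eigenvalues of $\Sigma$ are $\mu_1>\mu_2>\cdots$. To exclude a trivial case, we assume that there are at least two. We write $\mathcal I_r=\{j:\lambda_j=\mu_r\}=\{p_r+1,\dots,p_r+m_r\}$ and
\[
Q_r=\sum_{j\in\mathcal I_r}P_j,\qquad \hat Q_r=\sum_{j\in\mathcal I_r}\hat P_j,\qquad R_r=\sum_{s\neq r}\frac{Q_s}{\mu_s-\mu_r},\qquad g_r=\min_{s\neq r}|\mu_r-\mu_s|,
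\]
as well as $Q_{\geq r}=\sum_{s\geq r}Q_s$ and $\tr_{\geq r}(\Sigma)=\sum_{s\geq r}m_s\mu_s$. The operator norm is $\|\cdot\|_\infty$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and $A\leq B$ means that $B-A$ is positive. For a self-adjoint $M$ with $M=Q_rMQ_r$, we denote by $\lambda_1(M)\geq\dots\geq\lambda_{m_r}(M)$ its eigenvalues on the range of $Q_r$.

\section{Relative perturbation bounds}\label{SecResults}

The following statements are Theorems 1--4 of \cite{JW23}, with numerical values in place of the unspecified absolute constants. They are proved in Section \ref{SecProofs}. The first two concern a simple eigenvalue.

\begin{thm}\label{Thm1}
Let $\lambda_j$ be simple, and let $x>0$ satisfy
\begin{equation}\label{EqCondSimple}
\sup_{k,l\geq1}|\bar\eta_{kl}|\leq x\qquad\text{and}\qquad \rr_j(\Sigma)\leq1/(3x).
\end{equation}
Then
\[
|\hat\lambda_j-\lambda_j-\lambda_j\bar\eta_{jj}|\leq6x^2\rr_j(\Sigma)\lambda_j.
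\]
\end{thm}

\begin{thm}\label{Thm2}
Under the hypotheses of Theorem \ref{Thm1}, and with the sign convention $\langle\hat u_j,u_j\rangle\geq0$,
\begin{equation}\label{EqThm2}
\bigg\|\hat u_j-u_j-\sum_{k\neq j}\frac{\sqrt{\lambda_j\lambda_k}}{\lambda_j-\lambda_k}\bar\eta_{jk}u_k\bigg\|\leq25x^2\rr_j(\Sigma)\sqrt{\sum_{k\neq j}\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2}}.
\end{equation}
\end{thm}

The other two allow for multiplicities and impose only finitely many conditions on $E$, because the tail of the spectrum is merged into one block.

\begin{definition}
The relative rank at the eigenvalue $\mu_r$ is
\[
\rr_r(\Sigma)=\sum_{s\neq r}\frac{m_s\mu_s}{|\mu_r-\mu_s|}+\frac{m_r\mu_r}{g_r}.
\]
It equals the quantity in \eqref{EqRelRank} when $\mathcal I_r=\{j\}$.
\end{definition}

\begin{thm}\label{Thm3}
Let $r,r_0\geq1$ and $x>0$ satisfy $\mu_{r_0}\leq\mu_r/2$ and $\rr_r(\Sigma)\leq1/(6x)$, and assume that
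\begin{equation}\label{EqCondMult}
\frac{\|Q_sEQ_t\|_2}{\sqrt{m_s\mu_sm_t\mu_t}},\ 
\frac{\|Q_sEQ_{\geq r_0}\|_2}{\sqrt{m_s\mu_s\tr_{\geq r_0}(\Sigma)}},\ 
\frac{\|Q_{\geq r_0}EQ_{\geq r_0}\|_2}{\tr_{\geq r_0}(\Sigma)}\leq x\qquad\forall s,t<r_0.
\end{equation}
Then
\begin{equation}\label{EqThm3}
\sum_{k=1}^{m_r}|\hat\lambda_{p_r+k}-\mu_r-\lambda_k(Q_rEQ_r)|\leq12x^2\rr_r(\Sigma)m_r\mu_r.
\end{equation}
\end{thm}

\begin{remark}
In \cite{JW23}, the number $\hat\lambda_{p_r+k}-\mu_r$ is written as the $k$-th largest eigenvalue of $\hat Q_r(\hat\Sigma-\mu_rI)\hat Q_r$. One may also take the eigenvalues of this operator and of $Q_rEQ_r$ on all of $\mathcal H$. This adds equally many zeros to both lists, of which at most $m_r$ matter. Since sorting two lists does not increase their $\ell^1$-distance, \eqref{EqThm3} covers that reading too.
\end{remark}

\begin{thm}\label{Thm4}
Under the hypotheses of Theorem \ref{Thm3},
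\begin{equation}\label{EqThm4}
\|\hat Q_r-Q_r+R_rEQ_r+Q_rER_r\|_2\leq80x^2\rr_r(\Sigma)\sqrt{\sum_{s\neq r}\frac{m_r\mu_rm_s\mu_s}{(\mu_r-\mu_s)^2}}.
\end{equation}
\end{thm}

\section{An application to covariance operators}\label{SecApp}

We refer to \cite[Section 3]{JW23} for the limit theorems and concentration inequalities based on these bounds, and record one by-product of the present proof. The eigenvalue argument uses only three norms of $E$. For empirical covariance operators, the index $r_0$ and the union bound over the blocks in \eqref{EqCondMult} can therefore be dropped.

\begin{corollary}\label{CorCov}
Let $X_1,\dots,X_n$ be independent copies of a centred random variable $X$ in $\mathcal H$ with covariance operator $\Sigma$, and let $\hat\Sigma=n^{-1}\sum_{i=1}^nX_i\otimes X_i$. Assume that $\E\langle X,u_j\rangle^4\leq C_\eta\lambda_j^2$ for all $j$. If $t>0$ and $\rr_r(\Sigma)\leq\sqrt n/(3t)$, then, with probability at least $1-3C_\eta/t^2$,
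\[
\sum_{k=1}^{m_r}|\hat\lambda_{p_r+k}-\mu_r-\lambda_k(Q_rEQ_r)|\leq\frac{6t^2}{n}\rr_r(\Sigma)m_r\mu_r.
\]
\end{corollary}

For $m_r=1$, such a bound can also be derived from \cite[Theorem 2]{W19}.

\section{Proofs of the perturbation bounds}\label{SecProofs}

We fix $r$ and write $\mu,m,p,g,Q,\hat Q,R$ without this index. We also put
\[
D=|\Sigma-\mu I|=\sum_{i\notin\mathcal I_r}|\lambda_i-\mu|P_i,\qquad S=|R|^{1/2}=\sum_{i\notin\mathcal I_r}|\lambda_i-\mu|^{-1/2}P_i,
\]
so that $SD^{1/2}=R(\Sigma-\mu I)=I-Q$.

\subsection{Comparison argument for eigenvalues}

The Courant--Fischer max--min principle states that the $j$-th largest eigenvalue of a positive compact operator $A$ equals
\[
\max_{\dim V=j}\ \min_{v\in V,\,\|v\|=1}\langle v,Av\rangle.
\]
The formula remains true if a real multiple of $I$ is added to $A$. Among operators of this form, the $j$-th largest eigenvalue is thus monotone with respect to $\leq$.

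\begin{lemma}\label{LemEV}
Let $a,b\geq0$ satisfy $\delta:=a+b\leq1/3$ and
\begin{equation}\label{EqThreeNorms}
\|SES\|_\infty\leq a,\qquad\|QEQ\|_\infty\leq bg,\qquad\|SEQ\|_\infty^2\leq abg.
\end{equation}
Then $|\hat\lambda_j-\mu|\leq\delta g$ for all $j\in\mathcal I_r$, and
\[
\sum_{k=1}^m|\hat\lambda_{p+k}-\mu-\lambda_k(QEQ)|\leq6\|SEQ\|_2^2.
\]
\end{lemma}

\begin{proof}
Put $K=3(SEQ)^*(SEQ)$. Every $v\in\mathcal H$ can be written as $v=Qv+Sy$ with $y=D^{1/2}v$. By the inequality $2\alpha\beta\leq3\alpha^2+\beta^2/3$,
\begin{align*}
|\langle v,(E-QEQ)v\rangle|&=|2\langle SEQv,y\rangle+\langle y,SESy\rangle|\\
&\leq3\|SEQv\|^2+(\tfrac13+a)\|y\|^2\leq\langle v,(K+\tfrac23D)v\rangle.
\end{align*}
This is \eqref{EqIntro}, and it means that
\[
A_-\leq\hat\Sigma-\mu I\leq A_+,\qquad A_\pm=(QEQ\pm K)+(\Sigma-\mu I\pm\tfrac23D).
\]
The first bracket acts only on the range of $Q$, and since $3b\leq1$,
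\begin{equation}\label{EqInner}
\|QEQ\pm K\|_\infty\leq bg+3abg\leq\delta g\leq g/3.
\end{equation}
The second bracket acts only on the orthogonal complement, where its eigenvalues are $\lambda_i-\mu\pm\frac23|\lambda_i-\mu|$, $i\notin\mathcal I_r$. They are non-increasing in $i$, at least $g/3$ for $i\leq p$, and at most $-g/3$ for $i>p+m$. Hence the eigenvalues of $QEQ\pm K$ occupy the positions $p+1,\dots,p+m$ in the non-increasing list of eigenvalues of $A_\pm$. This list is finite or convergent, so $A_\pm$ is a positive compact operator plus a multiple of $I$. Monotonicity now gives
\[
\lambda_k(QEQ-K)\leq\hat\lambda_{p+k}-\mu\leq\lambda_k(QEQ+K),\qquad k=1,\dots,m.
\]
With \eqref{EqInner}, this proves the first assertion. Since $K\geq0$, the $k$-th of these intervals also contains $\lambda_k(QEQ)$. Their lengths add up to $2\tr(K)=6\|SEQ\|_2^2$, which proves the second.
\end{proof}

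\subsection{A common block setting}

The following setting contains the hypotheses of all four theorems, as we check in Section~\ref{SecEnd}.

\begin{setting}\label{SetBlock}
The index set of $(u_i)$ is partitioned into finitely or countably many non-empty blocks $B_0=\mathcal I_r,B_1,B_2,\dots$. Put
\[
\Pi_s=\sum_{i\in B_s}P_i,\qquad w_s=\sum_{i\in B_s}\lambda_i,\qquad d_s=\inf_{i\in B_s}|\lambda_i-\mu|,
\]
and, for a given $x>0$,
\[
a=x\sum_{s\geq1}\frac{w_s}{d_s},\qquad b=x\frac{w_0}{g},\qquad\delta=a+b,\qquad\sigma=\sqrt{\sum_{s\geq1}\frac{w_0w_s}{d_s^2}}.
\]
We assume that $\delta\leq1/3$ and
\begin{equation}\label{EqBlock}
\|\Pi_sE\Pi_t\|_2\leq x\sqrt{w_sw_t}\qquad\forall s,t\geq0.
\end{equation}
\end{setting}

Here $\Pi_0=Q$ and $w_0=m\mu$. For $s\geq1$, the projector $\Pi_s$ commutes with $R$ and $S$, and $\|\Pi_sR\|_\infty=\|\Pi_sS\|_\infty^2=1/d_s\leq1/g$. In particular,
\begin{equation}\label{EqSigma}
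x\sigma\leq\sqrt{ab}\leq\delta/2.
\end{equation}
Squared Hilbert--Schmidt norms add over blocks, so \eqref{EqBlock} gives $\|QEQ\|_2\leq xw_0=bg$ and
\[
\|SES\|_2^2\leq x^2\sum_{s,t\geq1}\frac{w_sw_t}{d_sd_t}=a^2,\qquad\|SEQ\|_2^2\leq x^2\sum_{s\geq1}\frac{w_sw_0}{d_s}=abg.
\]
Thus Lemma \ref{LemEV} applies in Setting \ref{SetBlock}, and
\begin{equation}\label{EqEVBlock}
\sum_{k=1}^m|\hat\lambda_{p+k}-\mu-\lambda_k(QEQ)|\leq6abg\leq6x\delta m\mu.
\end{equation}

\subsection{Contraction argument for spectral projectors}

For a bounded operator $A$, let
\[
N(A)=\sup_{s\geq1}\frac{d_s\|\Pi_sA\|_2}{\sqrt{w_0w_s}}\in[0,\infty].
\]
Then $N$ satisfies the triangle inequality, $N(A)$ depends only on $(I-Q)A$, and
\begin{equation}\label{EqNHS}
\|(I-Q)A\|_2\leq\sigma N(A).
\end{equation}
In Setting \ref{SetBlock} we have, for every $s\geq1$,
\[
d_s\|\Pi_sREA\|_2\leq\sum_{t\geq0}\|\Pi_sE\Pi_t\|_2\|\Pi_tA\|_\infty\leq x\sqrt{w_0w_s}\Big(\|QA\|_\infty+N(A)\sum_{t\geq1}\frac{w_t}{d_t}\Big),
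\]
and therefore
\begin{equation}\label{EqKey}
N(REA)\leq x\|QA\|_\infty+\delta N(A).
\end{equation}
We apply this inequality with $A=\hat Q$ and then with $A=\hat Q-Q$.

\begin{lemma}\label{LemProj}
In Setting \ref{SetBlock}, the quantity $\varepsilon=\|(I-Q)\hat Q\|_2$ is at most $3x\sigma$, and
\[
\|\hat Q-Q+REQ+QER\|_2\leq20x\delta\sigma.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=(\hat\Sigma-\mu I)\hat Q$. Then $\Lambda=\hat Q\Lambda$, and $\|\Lambda\|_\infty\leq\delta g$ by Lemma \ref{LemEV}. Multiplying $(\Sigma-\mu I)\hat Q=\hat Q\Lambda-E\hat Q$ by $R$, we get
\begin{equation}\label{EqEigen}
(I-Q)\hat Q=R\hat Q\Lambda-RE\hat Q,\qquad\text{where}\quad\|\Pi_sR\hat Q\Lambda\|_2\leq\delta\|\Pi_s\hat Q\|_2\quad\forall s\geq1.
\end{equation}
It follows that $(1-\delta)d_s\|\Pi_s\hat Q\|_2\leq\|\Pi_sE\|_2\leq x\sqrt{w_s\tr(\Sigma)}$, so $N(\hat Q)$ is finite. By \eqref{EqEigen} and \eqref{EqKey}, we have $N(\hat Q)\leq x+2\delta N(\hat Q)$. With $\delta\leq1/3$, \eqref{EqNHS} and \eqref{EqSigma}, this gives
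\[
N(\hat Q)\leq3x,\qquad\varepsilon\leq3x\sigma\leq\tfrac32\delta.
\]
Since $Q$ and $\hat Q$ both have rank $m$, we also have $\|Q(I-\hat Q)\|_2^2=m-\tr(Q\hat Q)=\varepsilon^2$.

Now add $REQ$ to both sides of the identity in \eqref{EqEigen}:
\[
Z:=(I-Q)\hat Q+REQ=R\hat Q\Lambda-RE(\hat Q-Q).
\]
As $N(\hat Q-Q)=N(\hat Q)$ and $\|Q(\hat Q-Q)\|_\infty\leq\varepsilon$, the same two estimates yield
\[
N(Z)\leq x\varepsilon+2\delta N(\hat Q)\leq\tfrac{15}2x\delta.
\]
Because $Z=(I-Q)Z$, \eqref{EqNHS} shows that $\|Z\|_2\leq\frac{15}2x\delta\sigma$. Finally, multiplying out gives
\[
\hat Q-Q+REQ+QER=Z+QZ^*-Q(I-\hat Q)Q.
\]
Here $Q(I-\hat Q)Q$ is the product of $Q(I-\hat Q)$ and its adjoint. The Hilbert--Schmidt norm of the right-hand side is therefore at most $2\|Z\|_2+\varepsilon^2\leq(15+\frac92)x\delta\sigma$.
\end{proof}

\subsection{Proof of Theorems \ref{Thm1}--\ref{Thm4}}\label{SecEnd}

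\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
Choose $r$ with $\mathcal I_r=\{j\}$ and let all blocks be singletons. By \eqref{EqCondSimple}, Setting \ref{SetBlock} holds with $\delta=x\rr_j(\Sigma)$, and $\sigma$ is the square root on the right-hand side of \eqref{EqThm2}. Since $\lambda_1(QEQ)=\lambda_j\bar\eta_{jj}$, Theorem \ref{Thm1} is \eqref{EqEVBlock}.

Let $c=\langle\hat u_j,u_j\rangle\in[0,1]$. As $\hat Qu_j=c\hat u_j$ and $Ru_j=0$, the vector in \eqref{EqThm2} is
\[
\hat u_j-u_j+REu_j=(\hat Q-Q+REQ+QER)u_j+(1-c)\hat u_j.
\]
By Lemma \ref{LemProj} and \eqref{EqSigma}, the first term has norm at most $20x\delta\sigma$, and the second has norm $1-c\leq1-c^2=\varepsilon^2\leq\frac92x\delta\sigma$. This gives Theorem \ref{Thm2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm3} and \ref{Thm4}]
We have $r<r_0$. Take as blocks the sets $\mathcal I_s$, $s<r_0$, and the tail $\bigcup_{s\geq r_0}\mathcal I_s$, numbered so that $B_0=\mathcal I_r$. Since $E$ is self-adjoint, \eqref{EqCondMult} is the same as \eqref{EqBlock}. The eigenvalues in the tail are at distance
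\[
\mu_r-\mu_{r_0}\geq\mu_r/2\geq(\mu_r-\mu_s)/2\qquad\forall s\geq r_0
\]
or more from $\mu_r$. Consequently,
\[
\delta\leq2x\rr_r(\Sigma)\leq\frac13,\qquad\sigma\leq2\sqrt{\sum_{s\neq r}\frac{m_r\mu_rm_s\mu_s}{(\mu_r-\mu_s)^2}}.
\]
So Setting \ref{SetBlock} holds. Theorem \ref{Thm3} follows from \eqref{EqEVBlock}, and Theorem \ref{Thm4} from Lemma \ref{LemProj}.
\end{proof}

\begin{remark}
The bounds without linear terms in \cite[Corollaries 1 and 3]{JW23} are also contained in the above. Indeed, \eqref{EqEVBlock} and $\|QEQ\|_2\leq xm\mu$ give $(\sum_{j\in\mathcal I_r}(\hat\lambda_j-\mu)^2)^{1/2}\leq3xm\mu$. Moreover, $\|\hat Q-Q\|_2=\sqrt2\,\varepsilon\leq3\sqrt2\,x\sigma$, and for a simple eigenvalue $\|\hat u_j-u_j\|^2=2(1-c)\leq2\varepsilon^2$.
\end{remark}

\section{Additional proofs}

\begin{proof}[Proof of Corollary \ref{CorCov}]
Set $x=t/\sqrt n$, $a=x\sum_{i\notin\mathcal I_r}\lambda_i/|\lambda_i-\mu|$ and $b=xm\mu/g$, so that $a+b=x\rr_r(\Sigma)\leq1/3$. Independence and the Cauchy--Schwarz inequality give $\E\bar\eta_{kl}^2\leq C_\eta/n$ for all $k,l$. Expanding in the basis $(u_i)$, we obtain
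\[
\E\|SES\|_2^2\leq\frac{C_\eta}{t^2}a^2,\qquad\E\|QEQ\|_2^2\leq\frac{C_\eta}{t^2}(bg)^2,\qquad\E\|SEQ\|_2^2\leq\frac{C_\eta}{t^2}abg.
\]
By Markov's inequality, with probability at least $1-3C_\eta/t^2$, the three bounds in \eqref{EqThreeNorms} hold even for the Hilbert--Schmidt norm. On this event, Lemma \ref{LemEV} bounds the sum in question by $6abg\leq6x^2\rr_r(\Sigma)m\mu$.
\end{proof}

\end{document}
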